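\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\numberwithin{equation}{section}
\newcommand{\PP}{\mathbf P}
\newcommand{\EE}{\mathbf E}

\begin{document}
\title{A Short Proof of the Sharp Lower Bound\\ for Moderate Deviation Probabilities\\ of Estimators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Ermakov's sharp local asymptotic minimax bound for moderate deviation probabilities of estimators of a multidimensional parameter. It rests on one expansion of a characteristic function and on a pairing of points along lines through the origin. The proof covers all symmetric convex confidence sets, without smoothness or curvature conditions.
\end{abstract}

\section{Introduction}

A confidence set is meant to miss the parameter only rarely. For sets of diameter of order $n^{-1/2}$, where $n$ is the sample size, the H\'ajek--Le Cam theorem \cite{ha,le} bounds the probability of a miss from below, up to an additive error $o(1)$. Such a bound says nothing once the probability itself tends to zero. For sets of fixed size, Bahadur's theory \cite{ba} bounds the exponential rate of this probability. The zone of moderate deviations lies between the two cases. It corresponds to diameters of order $b_n$, where $b_n\to0$ and $nb_n^2\to\infty$.

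For a real parameter with finite Fisher information $I(\theta_0)$, any estimator $\hat\theta_n$ satisfies the logarithmic bound (see \cite{er03})
\begin{equation}\label{log}
\liminf_{n\to\infty}\ \max_{\theta=\theta_0,\,\theta_0+2b_n}\frac{2}{nb_n^2}\ln P_\theta(|\hat\theta_n-\theta|\ge b_n)\ge-I(\theta_0).
\end{equation}
This leaves a factor $\exp\{o(nb_n^2)\}$ undetermined, so it cannot distinguish significance levels that differ by a constant factor. A sharp bound compares the probability of a miss with its Gaussian counterpart up to a factor $1+o(1)$.

Ermakov obtained the sharp bound for a real parameter in \cite{er03}, by a reduction to hypothesis testing, and for a multidimensional parameter in \cite{er12}. The multidimensional proof is long. It splits a lattice of parameters into narrow parallelepipeds adapted to the confidence set. It then controls the likelihood ratio uniformly on them by chaining and by two large deviation theorems for sums of random vectors. The same scheme is applied to a signal in white noise in \cite{er13}. The later papers \cite{er23,er25,er26} study the likelihood ratio, Bahadur-type bounds, and maximum likelihood and Bayes estimators in this zone. We know of no other proof of the multidimensional sharp bound.

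Our purpose is to prove the theorem of \cite{er12} by elementary means. We use Taylor's formula, Fourier inversion and polar coordinates. No uniform approximation of the likelihood ratio and no large deviation theorem is needed.

Throughout, $C$ stands for positive constants, $\chi(A)$ is the indicator of $A$, and $E[\xi,A]=E[\xi\chi(A)]$. A prime denotes transposition, $x_+=\max(x,0)$, and $\mathrm{mes}$ is Lebesgue measure. The vectors $e_1,\dots,e_d$ form the standard basis of $R^d$, and $\zeta$ is a standard Gaussian vector in $R^d$.

\section{Main Result}

The observations $X_1,\dots,X_n$ are independent, with common law $P_\theta$ on $(S,\Upsilon)$. The parameter ranges over an open set $\Theta\subseteq R^d$, and $P_\theta$ has a density $f(x,\theta)$ with respect to a probability measure $\nu$. Where $f(x,\theta)>0$, put
$$
g(x,\theta,\theta+u)=\bigl(f(x,\theta+u)/f(x,\theta)\bigr)^{1/2}-1 .
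$$
The mass of the part of $P_{\theta+u}$ singular to $P_\theta$, and the squared Hellinger distance, are
$$
P^s_{\theta+u,\theta}(S)=\int_{\{f(x,\theta)=0\}}f(x,\theta+u)\,d\nu,
$$
$$
\rho^2(\theta_1,\theta_2)=\int_S\bigl(f^{1/2}(x,\theta_1)-f^{1/2}(x,\theta_2)\bigr)^2d\nu .
$$

Fix $\theta_0\in\Theta$, a neighbourhood $\Theta_0$ of $\theta_0$, and $0<\lambda\le1$. The conditions on the model are those of \cite{er12}.

\medskip\noindent{\bf A1.} At each $\theta\in\Theta_0$ the model has a score function $\phi_\theta:S\to R^d$, and the Fisher information matrix $I(\theta)=\int\phi_\theta\phi_\theta'\,dP_\theta$ is positive definite.

\medskip\noindent{\bf A2.} There is a constant $C$ such that, whenever $\theta,\theta+u\in\Theta_0$ and $v\in R^d$,
\begin{gather}
\int_S\bigl(g(x,\theta,\theta+u)-\tfrac12u'\phi_\theta(x)\bigr)^2dP_\theta\le C|u|^{2+\lambda},\quad
P^s_{\theta+u,\theta}(S)\le C|u|^{2+\lambda},\label{a1}\\
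|4\rho^2(\theta,\theta+u)-u'I(\theta)u|\le C|u|^{2+\lambda},\label{a2}\\
\int_S|\phi_\theta|^{2+\lambda}dP_\theta\le C,\label{a3}\\
v'I(\theta)v-v'I(\theta+u)v\le C|v|^2|u|^\lambda.\label{a4}
\end{gather}
Interchanging $\theta$ and $\theta+u$ shows that (\ref{a4}) also holds for the absolute value of its left-hand side.

The shape of the confidence set is given by a Borel set $\Omega\subset R^d$.

\medskip\noindent{\bf B.} The set $\Omega$ is convex, $\Omega=-\Omega$, $\Omega$ has interior points, and $\Omega\ne R^d$.

\medskip
Let $a$ be the distance from the origin to $\partial\Omega$. By B, we have $0<a<\infty$.

\begin{theorem}\label{t1}
Suppose that A1, A2 and B hold, and that $b_n>0$, $nb_n^2\to\infty$, $nb_n^{2+\lambda}\to0$. Then, for all estimators $\hat\theta_n$ and every $K>a$,
\begin{equation}\label{fixed}
\liminf_{n\to\infty}\sup_{|I^{1/2}(\theta_0)(\theta-\theta_0)|<Kb_n}
\frac{P_\theta(I^{1/2}(\theta_0)(\hat\theta_n-\theta)\notin b_n\Omega)}{P(\zeta\notin n^{1/2}b_n\Omega)}
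\ge\Bigl(1-\frac aK\Bigr)^d .
\end{equation}
Consequently, for every sequence $C_n\to\infty$,
\begin{equation}\label{main}
\liminf_{n\to\infty}\sup_{|\theta-\theta_0|<C_nb_n}
\frac{P_\theta(I^{1/2}(\theta_0)(\hat\theta_n-\theta)\notin b_n\Omega)}{P(\zeta\notin n^{1/2}b_n\Omega)}\ge1 .
\end{equation}
\end{theorem}

Inequality (\ref{main}) is Theorem 2.1 of \cite{er12}. It is assumed there, in addition, that $\partial\Omega$ is a $C^2$-manifold with negative principal curvatures and that $b_n-b_{n-1}=o(n^{-1}b_n^{-1})$. We do not need these conditions. Thus $\Omega$ may be a cube or an unbounded slab.

The requirement of interior points excludes only a trivial case. Without them, $\Omega$ lies in a hyperplane and the denominator in (\ref{main}) equals one. So does the numerator for some $\theta$. Indeed, as $I^{1/2}(\theta_0)\theta$ runs over a segment orthogonal to this hyperplane, the events of coverage are disjoint, and only countably many of them have positive $\nu^n$-measure.

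For balls, the asymptotics of the chi-square tail turn (\ref{main}) into the explicit bound also given in \cite{er12}.

\begin{corollary}
Let $\Omega=\{x:|x|\le a\}$. Under the conditions of Theorem \ref{t1},
$$
\sup_{|\theta-\theta_0|<C_nb_n}P_\theta\bigl(|I^{1/2}(\theta_0)(\hat\theta_n-\theta)|>ab_n\bigr)
\ge\frac{(n^{1/2}b_na)^{d-2}\exp\{-nb_n^2a^2/2\}}{2^{d/2-1}\Gamma(d/2)}\,(1+o(1)).
$$
\end{corollary}

Several ideas in the proof come from earlier work. From \cite{er12} we keep the uniform prior and the localization of a preliminary statistic at the scale $(nb_n)^{-1}$. The expansion of the likelihood in terms of $g$, estimators built from likelihood ratios at finitely many points, and the comparison of experiments by Markov kernels are due to Le Cam \cite{le}. Test functions with compactly supported Fourier transform are a standard tool for local limit theorems \cite{st,br}. Lemma \ref{l1} is a variant of Anderson's inequality \cite{an}, and its proof uses the two-point argument behind (\ref{log}). None of the results of these works is assumed below.

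Section 3 derives Theorem \ref{t1} from Lemmas \ref{l1} and \ref{l2}. These are proved in Section 4. The proof of Lemma \ref{l2} uses Theorem \ref{t2}, on the characteristic function of log-likelihood ratios, which is proved in Section 5.

\section{Proof of Theorem \ref{t1}}

Write $b=b_n$ and $N=nb^2$. Then $N\to\infty$ and $b^\lambda=nb^{2+\lambda}/N\to0$. We pass to the local parameter $u$ by setting
$$
\theta(u)=\theta_0+bI^{-1/2}(\theta_0)u,\qquad \hat u=b^{-1}I^{1/2}(\theta_0)(\hat\theta_n-\theta_0).
$$
Only bounded sets of $u$ occur, so $\theta(u)\in\Theta_0$ for large $n$. Let $\PP_u$ and $\EE_u$ refer to the whole sample under $\theta(u)$, and let $L(u)=\prod_{j=1}^nf(X_j,\theta(u))$. Denote by
$$
\gamma(w)=(N/2\pi)^{d/2}\exp\{-N|w|^2/2\}
$$
the density of $N^{-1/2}\zeta$. The ratio in (\ref{fixed}) is $\PP_u(F_u)/p_n$, where
$$
F_u=\{\hat u-u\notin\Omega\},\qquad p_n=\int_{R^d\setminus\Omega}\gamma(w)\,dw .
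$$

We compare our experiment with that of observing one vector $z$ with density $\gamma(z-u)$. The difficulty is that $p_n\to0$, so an additive error $\epsilon$ would destroy the bound. The first lemma shows that only a part of $\gamma$ matters, and that this part has total mass about $2p_n$.

\begin{lemma}\label{l1}
Let $a<r<2a$. For all large $n$ there are a number $q_n=p_n(1+o(1))$ and a Borel function $h$, with $0\le h\le\gamma$ and $h(w)=0$ for $|w|\ge r$, such that
\begin{equation}\label{geom}
\int h(w)\,dw=2q_n,\qquad \int\chi(w\notin y+\Omega)\,h(w)\,dw\ge q_n\quad\text{for all }y\in R^d .
\end{equation}
\end{lemma}

The second lemma compares the two experiments. Its error term is multiplied by the Gaussian density.

\begin{lemma}\label{l2}
Let $K>0$ and $0<\epsilon<1$. For all large $n$ there is a Markov kernel $Q_z$, $|z|\le K$, into the sample space such that, for all $|u|\le K$ and all events $A$,
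\begin{equation}\label{comp}
\PP_u(A)\ge\int_{|z|\le K}(Q_z(A)-\epsilon)_+\,\gamma(u-z)\,dz .
\end{equation}
\end{lemma}

Fix $a<r<\min(2a,K)$ and $0<\epsilon<1/2$. Put $B_K=\{u:|u|<K\}$ and $R_n=\sup_{u\in B_K}\PP_u(F_u)$. By (\ref{comp}) and $0\le h\le\gamma$, for every $u\in B_K$,
$$
R_n\ge\int_{B_{K-r}}(Q_z(F_u)-\epsilon)\,h(u-z)\,dz .
$$
Integrate over $u\in B_K$ and substitute $u=z+w$. If $z\in B_{K-r}$ and $h(w)\ne0$, then $z+w\in B_K$, so $w$ may range over all of $R^d$. We obtain
\begin{equation}\label{bayes}
R_n\,\mathrm{mes}(B_K)\ge\int_{B_{K-r}}\Bigl(\int Q_z(F_{z+w})\,h(w)\,dw-2\epsilon q_n\Bigr)dz .
\end{equation}
Since $\Omega=-\Omega$, Fubini's theorem and (\ref{geom}) give
$$
\int Q_z(F_{z+w})\,h(w)\,dw=\int\Bigl(\int\chi(w\notin\hat u-z+\Omega)\,h(w)\,dw\Bigr)dQ_z\ge q_n .
$$
Hence $R_n\ge(1-2\epsilon)(1-r/K)^dq_n$ for large $n$. Divide by $p_n$, let $n\to\infty$, and then let $\epsilon\to0$ and $r\to a$. This proves (\ref{fixed}).

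For each fixed $K$, the neighbourhood in (\ref{main}) eventually contains the one in (\ref{fixed}). Letting $K\to\infty$ proves (\ref{main}). \hfill$\square$

\section{Proofs of Lemmas \ref{l1} and \ref{l2}}

{\it Proof of Lemma \ref{l1}.} The boundary of a convex set has Lebesgue measure zero, so we may take $\Omega$ to be open. For a unit vector $v$ put $a(v)=\sup\{s:sv\in\Omega\}$. Then $a\le a(v)=a(-v)\le\infty$, and $sv\in\Omega$ exactly when $|s|<a(v)$. Define
$$
D=\{w\notin\Omega:|w|<r\}=\{sv:|v|=1,\ a(v)\le s<r\},\qquad q_n=\int_D\gamma(w)\,dw .
$$
The set $\Omega$ has a supporting hyperplane at distance $a$ from the origin. Therefore
$$
p_n\ge P(e_1'\zeta>aN^{1/2})=\exp\{-Na^2/2+o(N)\},
$$
while
$$
0\le p_n-q_n\le P(|\zeta|\ge rN^{1/2})=\exp\{-Nr^2/2+o(N)\}.
$$
Since $r>a$, we get $q_n=p_n(1+o(1))$.

Pair each point $w=sv\in D$ with the point
$$
w^*=w-2a(v)v=-s^*v,\qquad s^*=2a(v)-s .
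$$
Note that $0<2a-r<s^*\le a(v)\le s<r$. Define a measure on $R^d$ by
$$
\mu(B)=\int_D\bigl(\chi(w\in B)+\chi(w^*\in B)\bigr)\gamma(w)\,dw .
$$
It has mass $2q_n$ and is carried by the ball $|w|<r$. If both $w$ and $w^*$ belonged to $y+\Omega$, convexity and symmetry would give $a(v)v=(w-w^*)/2\in\Omega$, which is false. Hence $\mu(R^d\setminus(y+\Omega))\ge q_n$ for every $y$.

It remains to show that $\mu$ has a density $h\le\gamma$. In polar coordinates $\gamma(w)\,dw=\omega(s)\,ds\,dv$, where
$$
\omega(s)=\gamma(0)\,s^{d-1}\exp\{-Ns^2/2\}
$$
and $dv$ is the surface measure on the unit sphere (the counting measure if $d=1$). The function $\omega$ decreases for $s^2\ge(d-1)/N$. For large $n$ it therefore decreases on $[2a-r,\infty)$, and so $\omega(s)\le\omega(s^*)$. Changing the variable from $s$ to $s^*$, we get
$$
\int_D\chi(w^*\in B)\gamma(w)\,dw\le\int_{|v|=1}\int_0^{a(v)}\chi(-s^*v\in B)\,\omega(s^*)\,ds^*dv=\int_{B\cap\Omega}\gamma(w)\,dw .
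$$
Since $D$ and $\Omega$ are disjoint, $\mu(B)\le\int_B\gamma(w)\,dw$ for every Borel set $B$. The density of $\mu$ is the required function $h$. \hfill$\square$

\medskip
For the proof of Lemma \ref{l2} we introduce the centred log-likelihood ratios
$$
\ell(z,w)=\ln\frac{L(z+w)}{L(z)}+\frac N2|w|^2 .
$$
They are defined $\PP_z$-almost surely and take values in $[-\infty,\infty)$.

\begin{theorem}\label{t2}
Suppose that the conditions of Theorem \ref{t1} hold, and fix $m$. Uniformly over bounded sets of $z,w_1,\dots,w_m\in R^d$ and $t_1,\dots,t_m\in R^1$,
\begin{equation}\label{cf}
\EE_z\Bigl[\exp\Bigl\{i\sum_{j=1}^mt_j\ell(z,w_j)\Bigr\},\ \min_jL(z+w_j)>0\Bigr]
=\exp\Bigl\{-\frac N2\Bigl|\sum_{j=1}^mt_jw_j\Bigr|^2\Bigr\}(1+o(1)).
\end{equation}
\end{theorem}

In the Gaussian experiment (\ref{cf}) holds exactly. What matters is that the error is relative, so that the formula can be integrated over the arguments $t_j$.

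\medskip
{\it Proof of Lemma \ref{l2}.} Put $\delta=\epsilon/3$. Take the Fej\'er density $\psi$ on $R^d$, with its Fourier transform $\hat\psi$:
$$
\psi(y)=\prod_{k=1}^d\frac{1-\cos My_k}{\pi My_k^2}=(2\pi)^{-d}\int\hat\psi(t)e^{it'y}dt,\qquad
\hat\psi(t)=\prod_{k=1}^d\Bigl(1-\frac{|t_k|}{M}\Bigr)_+ .
$$
Fix $M$ so large that
\begin{equation}\label{M}
\hat\psi(t)\ge1-\delta/2\quad\text{for }|t|\le4K/\delta .
\end{equation}
All terms $o(1)$ below are uniform in $|z|\le K$, $|w|\le2K$, $|s|\le2/\delta$, and $t$ in the support of $\hat\psi$.

Let $G$ be the event that the $2d$ values $L(\pm e_k)$ are all positive. On $G$ define a preliminary estimator $T=(T_1,\dots,T_d)'$ and weights $\kappa_z$ by
$$
T_k=\frac1{2N}\ln\frac{L(e_k)}{L(-e_k)},\qquad \kappa_z=N^d\psi(N(T-z)).
$$
Outside $G$ put $\kappa_z=0$. Then $\int\kappa_z\,dz\le1$ for every sample, and hence
\begin{equation}\label{split}
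\PP_u(A)\ge\int_{|z|\le K}\EE_u[\kappa_z,A]\,dz .
\end{equation}

Write $\ell=\ell(z,w)$, and interpret $e^{is\ell}$ as zero when $\ell=-\infty$. We have, $\PP_z$-almost surely on $G$,
$$
N(T_k-z_k)=\tfrac12\ell(z,e_k-z)-\tfrac12\ell(z,-e_k-z).
$$
Apply Theorem \ref{t2} to the vectors $\pm e_k-z$ with coefficients $\pm t_k/2$, and to the vector $w$ with coefficient $s$. This gives
$$
\EE_z\bigl[e^{iNt'(T-z)}e^{is\ell},\,G\bigr]=\exp\{-N|t+sw|^2/2\}(1+o(1)).
$$
Multiply by $(N/2\pi)^d\hat\psi(t)$ and integrate over $t$. We obtain
\begin{equation}\label{local}
\EE_z[\kappa_ze^{is\ell}]=\gamma(0)\int\hat\psi(t)\,\gamma(t+sw)(1+o(1))\,dt=\gamma(0)\bigl(\hat\psi(sw)+o(1)\bigr).
\end{equation}
The last step holds because $\hat\psi$ is bounded, even and uniformly continuous, while the probability density $\gamma$ concentrates at zero as $N\to\infty$.

For $w=0$, formula (\ref{local}) reads $\EE_z\kappa_z=\gamma(0)(1+o(1))$. For large $n$ we may therefore define the probability measures
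$$
Q_z(A)=\EE_z[\kappa_z,A]\big/\EE_z\kappa_z .
$$
They form a Markov kernel, since $Q_z(A)$ is continuous in $z$. Indeed, $\kappa_z$ is bounded and continuous in $z$, and $\PP_z$ is continuous in total variation by (\ref{a2}). By (\ref{local}),
\begin{equation}\label{cfQ}
\int e^{is\ell}\,dQ_z=\hat\psi(sw)+o(1).
\end{equation}

Next we show that $\ell$ is small under $Q_z$. For real $x$ we have the usual truncation inequality
$$
\chi(|x|>\delta)\le2\Bigl(1-\frac{\sin(2x/\delta)}{2x/\delta}\Bigr)=\frac\delta2\int_{-2/\delta}^{2/\delta}(1-e^{isx})\,ds .
$$
With our convention, the inequality between the outer terms also holds for $x=-\infty$. Thus (\ref{cfQ}) and (\ref{M}) yield
\begin{equation}\label{small}
Q_z(|\ell|>\delta)\le\frac\delta2\int_{-2/\delta}^{2/\delta}(1-\hat\psi(sw))\,ds+o(1)\le\delta+o(1).
\end{equation}

Finally, let $|u|\le K$ and $w=u-z$. Discard the part of $\PP_u$ singular to $\PP_z$ and use (\ref{small}). For large $n$, uniformly in $z$, $u$ and $A$,
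\begin{align*}
\EE_u[\kappa_z,A]&\ge e^{-N|w|^2/2}\,\EE_z[\kappa_ze^{\ell},A]=\gamma(w)(1+o(1))\int_Ae^\ell\,dQ_z\\
&\ge\gamma(w)(1+o(1))\,e^{-\delta}\,Q_z(A\cap\{|\ell|\le\delta\})\ge\gamma(w)\,(Q_z(A)-3\delta)_+ .
\end{align*}
Substituting this in (\ref{split}) gives (\ref{comp}). \hfill$\square$

\section{Proof of Theorem \ref{t2}}

In this section $E$ is the expectation for one observation with law $P_{\theta(z)}$. All terms $O(\cdot)$ are uniform over the bounded sets in the theorem. Put
$$
g_j=g(X_1,\theta(z),\theta(z+w_j)),\qquad g=(g_1,\dots,g_m)' .
$$
Let $H=\exp\{2i\sum_jt_j\ln(1+g_j)\}$ if all $g_j>-1$, and $H=0$ otherwise. By independence, the left-hand side of (\ref{cf}) equals
\begin{equation}\label{prod}
(E[H])^n\exp\Bigl\{\frac{iN}2\sum_jt_j|w_j|^2\Bigr\}.
\end{equation}

For all values of $g$,
\begin{equation}\label{taylor}
H=1+i\sum_jt_j(2g_j-g_j^2)-2\Bigl(\sum_jt_jg_j\Bigr)^2+O\bigl(\min(|g|^2,|g|^3)\bigr).
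\end{equation}
For $|g|\le1/2$ this is Taylor's formula. For $|g|>1/2$ every term is $O(|g|^2)$, because $|H|\le1$.

To estimate the remainder, write $g=\alpha+\beta$ with $\alpha_j=\frac12(\theta(z+w_j)-\theta(z))'\phi_{\theta(z)}(X_1)$. Since $0<\lambda\le1$, we have $\min(|g|^2,|g|^3)\le|g|^{2+\lambda}$. Considering the cases $|\alpha|\ge|\beta|$ and $|\alpha|<|\beta|$ separately, and then using (\ref{a3}) and (\ref{a1}), we get
\begin{equation}\label{rem}
E[\min(|g|^2,|g|^3)]\le E[|2\alpha|^{2+\lambda}]+E[|2\beta|^2]=O(b^{2+\lambda}).
\end{equation}

The other terms of (\ref{taylor}) are determined by Hellinger distances. Put $w_0=0$, $\sigma_j=f^{1/2}(\cdot,\theta(z+w_j))$ and $\rho_{jk}^2=\int(\sigma_j-\sigma_k)^2d\nu$ for $0\le j,k\le m$. By (\ref{a2}) and (\ref{a4}),
$$
\rho_{jk}^2=\tfrac14b^2|w_j-w_k|^2+O(b^{2+\lambda}).
$$
Hence
\begin{equation}\label{m1}
E[g_j]=\int\sigma_0\sigma_j\,d\nu-1=-\tfrac12\rho_{0j}^2=-\tfrac18b^2|w_j|^2+O(b^{2+\lambda}).
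\end{equation}
By the Cauchy inequality and the second bound in (\ref{a1}), $\int_{\{\sigma_0=0\}}\sigma_j\sigma_k\,d\nu=O(b^{2+\lambda})$. Therefore
\begin{equation}\label{m2}
\begin{split}
E[g_jg_k]&=\int(\sigma_j-\sigma_0)(\sigma_k-\sigma_0)\,d\nu+O(b^{2+\lambda})\\
&=\tfrac12(\rho_{0j}^2+\rho_{0k}^2-\rho_{jk}^2)+O(b^{2+\lambda})=\tfrac14b^2w_j'w_k+O(b^{2+\lambda}).
\end{split}
\end{equation}

Combining (\ref{taylor})--(\ref{m2}), we find
$$
E[H]=1-b^2V+O(b^{2+\lambda}),\qquad V=\frac i2\sum_jt_j|w_j|^2+\frac12\Bigl|\sum_jt_jw_j\Bigr|^2 .
$$
Since $V$ is bounded and $b^4=O(b^{2+\lambda})$, it follows that $E[H]=\exp\{-b^2V+O(b^{2+\lambda})\}$. Thus
$$
(E[H])^n=\exp\{-NV+O(nb^{2+\lambda})\}=\exp\{-NV\}(1+o(1)).
$$
Substitution in (\ref{prod}) gives (\ref{cf}). \hfill$\square$

\end{document}
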